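# Stretched exponential relaxation in the kinetic theory of the self-gravitating sheet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the sheet model show that order parameters measuring the entanglement of positions and velocities decay on a time proportional to the particle number $N$, and that this decay can be fitted by a stretched exponential. We determine the late-time law exactly for the inhomogeneous Balescu–Lenard equation linearized about thermal equilibrium, keeping all resonances and all collective effects. We prove that (i) every perturbation of finite entropy deficit relaxes, (ii) the energy diffusion coefficient is asymptotic to $\pi^2(2E)^{-3/2}/12N$, and (iii) for perturbations of the halo, including a depleted tail, the order parameters decay as $\exp[-(\kappa+o(1))(t/N)^{2/5}]$, with an explicit universal constant $\kappa\simeq1.146$.

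## 1. Introduction

The sheet model describes particles on a line which attract one another with a constant force. Its thermal equilibrium was found by Rybicki [1], but whether and how this state is reached was long disputed. Following Tsuchiya et al. [2], Joyce and Worrakitpoonpon [3] studied the question numerically, using order parameters $\phi_{\alpha\beta}$ which vanish in equilibrium. They found a relaxation time linear in $N$. For one initial condition, with $N=100$, they fitted the decay by a stretched exponential of exponent $0.56$. They asked whether this form is more than a fit, and whether its exponent is always the same.

The kinetic equation appropriate to the problem, the inhomogeneous Balescu–Lenard (BL) equation, was obtained in [4]. Roule et al. [5] evaluated its diffusion coefficients and initial flux numerically for the sheet model and found agreement with simulations. Recent simulations [6] support the linear scaling when the orbital frequencies are not degenerate. To our knowledge it has not been shown that solutions of this equation reach equilibrium, even in the linear regime, and no decay law has been derived. The prefactor $1/N$ does not settle the matter. Orbits interact only if the ratio of their periods is rational, and for homogeneous one dimensional systems the same collision term vanishes identically.

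In this article we solve the linearized problem. Our main conclusion is that, for the perturbations specified in Sec. 2.3,

$$\ln|\phi_{\alpha\beta}|\sim-\kappa\,(t/N)^{2/5},\qquad \kappa=\frac56\,\pi^{4/5}\Big[\tfrac13\,\mathrm B\big(\tfrac23,\tfrac32\big)\Big]^{3/5},\tag{1}$$

where $\mathrm B$ is Euler's beta function. We take the linearized BL equation as our starting point and do not derive it from the $N$-body dynamics. No further approximation is made.

The article is organised as follows. Section 2 sets up the equation and states the result precisely. Section 3 establishes the properties of the resonant couplings, which are used in Sec. 4 to prove it. In Sec. 5 we discuss its scope and its relation to earlier work.

## 2. The sheet model

### 2.1 Definitions and thermal equilibrium

We consider $N$ sheets of mass $1/N$ with pair potential $|x-x'|$. We choose the unit of length so that the equilibrium is

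$$F=\frac{e^{-2E}}{2\sqrt\pi},\qquad E=\frac{v^2}2+\psi(x),\qquad\psi=\ln\cosh x,\qquad\rho=\tfrac12\,\mathrm{sech}^2x.\tag{2}$$

The unit of time is then $\Lambda/\sigma$ in the notation of [3]. We set $\tau=t/N$. The letters $C,c$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such constants.

An orbit of energy $E$ has apocentre $r(E)\in[E,E+\ln2]$, period $T(E)$, frequency $\Omega=2\pi/T$ and action $J$. With $\chi(z)=[z/(1-e^{-z})]^{1/2}$, the time taken to go from the centre to $y\geq0$ is

$$s_E(y)=\int_0^y\frac{dx}{\sqrt{2(E-\psi)}}=\int_0^{\arcsin\sqrt{\psi(y)/E}}\chi(2E\sin^2\vartheta)\,d\vartheta .$$

We extend $s_E$ as an odd function. Since $\chi$ is smooth, has $\chi'>0$, and is exponentially close to $\sqrt z$ at large $z$, we have $T(0)=2\pi$, $T'>0$, and at large $E$

$$T\sim4\sqrt{2E},\qquad T'\sim4/\sqrt{2E},\qquad T''=O(E^{-3/2}).\tag{3}$$

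The function $\arcsin\sqrt z$ is Hölder continuous with exponent $1/2$. Hence, for $|y|\le Y$ and $E,E+\Delta\ge\psi(Y)$,

$$|s_{E+\Delta}(y)-s_E(y)|\le C(1+1/Y)\,(|\Delta|^{1/2}+|\Delta|).\tag{4}$$

The distribution of energies is $\mu=FT$. We write $\langle f,g\rangle=\int fg\,\mu\,dE$, with norm $\|f\|$, and $(a,b)=\int ab\,dy$ for functions of position.

### 2.2 Kinetic equation

For $k\ge1$ let

$$e_{k,E}(y)=\sin\big(k\pi/2-k\Omega s_E(y)\big)\quad\text{for }|y|<r(E),$$

and $e_{k,E}=0$ elsewhere. An integration by parts shows that the $k$-th harmonic of a potential $\varphi$ along the orbit is $\varphi_k=(e_{k,E},\varphi')/\pi k$. At frequency $\omega$, the linearized Vlasov equation gives the response $-2Fk\Omega\varphi_k/(k\Omega-\omega)$. By Poisson's equation, the field $a=\varphi'$ thus induces the field

$$M(\omega)a=\frac{16}\pi\sum_{k\ge1}\int dE\,\frac{F\Omega}{k^2\Omega^2-\omega^2}\,(e_{k,E},a)\,e_{k,E}.\tag{5}$$

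Real frequencies are reached from above. We write $(1-M)^{-1}=1+\Gamma$; the existence of this inverse is proved in Sec. 3.2.

The BL equation for the distribution $\mathcal F(J,t)$ is (Eq. (7) of [5])

$$\partial_\tau\mathcal F=2\pi^2\partial_J\sum_{k,j\in\mathbb Z}k\int d\tilde J\,|\psi^d_{kj}|^2\,\delta(k\Omega-j\tilde\Omega)\,(k\partial_J-j\partial_{\tilde J})\mathcal F\tilde{\mathcal F},\tag{6}$$

where a tilde refers to the partner orbit. At equilibrium, for $k,j\ge1$, the partner's energy $\tilde E$ is fixed by $T(\tilde E)=jT(E)/k$, and exists if $j>\omega\equiv k\Omega(E)$. The dressed coupling is

$$|\psi^d_{kj}|=\frac{2|c_{kj}|}{\pi^2kj},\qquad c_{kj}=\big(e_{k,E},(1+\Gamma(\omega))\,e_{j,\tilde E}\big).$$

We put $\mathcal F=F(1+f)$ at fixed action, and regard $f$ as a function of the unperturbed energy. Fixing the mass and total energy confines $f$ to

$$\mathcal H=\{f:\ \|f\|<\infty,\ \langle f,1\rangle=\langle f,E\rangle=0\}.$$

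The potential changes by an even function $\delta\psi$. The phase space density then changes by $F[f-2(\delta\psi-\overline{\delta\psi})]$, where the bar denotes an orbit average.

To find $\delta\psi$, let $Oa=\bar\varphi-\int\varphi\rho\,dx$ for $a=\varphi'$, and let $M_0=M(0)$. Parseval's identity gives

$$(a,M_0a)+4\|Oa\|^2=4\,\mathrm{Var}_\rho\,\varphi.\tag{7}$$

Relative to $(a,a)$, the right side is diagonalized by the Legendre polynomials $\varphi=P_l(\tanh x)$, with eigenvalues $2/[l(l+1)]$, $l\ge1$. Thus $O$ is compact. Since $O$ vanishes when $\varphi$ is odd, $M_0$ has the simple eigenvalue $1$, with eigenvector $\mathrm{sech}^2y$. On the orthogonal complement, which contains all odd $a$, we have $M_0\le1/3$.

Poisson's equation now gives $\delta\psi'=-2(1-M_0)^{-1}O^*f$. The flux in (6) vanishes when $\ln\mathcal F$ plus twice the orbital energy is constant. Up to a constant, the first order variation of this quantity is

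$$h=f+2\overline{\delta\psi}=(1-K)f,\qquad K=4O(1-M_0)^{-1}O^*,\qquad0\le K\le\tfrac12.\tag{8}$$

Because $|\varphi(x)-\varphi(0)|^2\le|x|\,(a,a)$, the operator $K$ is compact from $\mathcal H$ to the space with norm $\sup|g|/\sqrt{1+E}$.

Writing $u=h'$, the linearization of (6) is

$$\partial_\tau f=\frac1{2\mu}\,\partial_E\Big[\mu\sum_{k,j\ge1}D_{kj}\big(u(E)-u(\tilde E)\big)\Big],\qquad D_{kj}=\frac{256\pi\,|c_{kj}|^2}{T^2\omega^3}\,\frac{F(\tilde E)}{T'(\tilde E)}.\tag{9}$$

The sum $D=\sum D_{kj}$ is the energy diffusion coefficient, that is, the mean square change of $E$ per unit $\tau$.

In the variable $\ell=\ln T$ each resonance is a translation by $\ln(j/k)$, and the measure $D_{kj}\mu\,dE$ is symmetric in the two orbits. Equation (9) is therefore generated by the form

$$\mathcal E(h)=\frac14\sum_{k,j}\int D_{kj}\big(u(E)-u(\tilde E)\big)^2\mu\,dE.\tag{10}$$

We define $\mathcal E$ on smooth $h$ with bounded derivative and take its closure. It is closable because the $D_{kj}$ will be seen to be continuous, and $h\mapsto u(E)-u(\tilde E)$ is continuous in the sense of distributions. The solution of (9) is $f(\tau)=e^{-\tau\mathcal L}f_0$. Here $\mathcal L\ge0$ is the operator on $\mathcal H$ with form $\mathcal E((1-K)f)$, self-adjoint for the product $\langle f,(1-K)g\rangle$. The entropy deficit is $\frac12\langle f,(1-K)f\rangle\asymp\|f\|^2$.

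### 2.3 Order parameters for relaxation

The parameter $\phi_{\alpha\beta}$ of [3] is the mean of $|x|^\alpha|v|^\beta$, divided by the product of the means of $|x|^\alpha$ and $|v|^\beta$, minus one. We take $\alpha,\beta\ge1$. To first order

$$\phi_{\alpha\beta}=\langle\Phi,f\rangle,\qquad\Phi(E)\sim c_\Phi E^{\alpha+\beta/2},\quad c_\Phi>0.\tag{11}$$

The leading term comes from the orbit average of $|x|^\alpha|v|^\beta$. The denominators contribute lower powers of $E$. The term in $\delta\psi$ is a bounded functional of $O^*f$, so it contributes at most $C\sqrt{1+E}$ to $\Phi$.

Our result is the following.

**Theorem.** *For every $f_0\in\mathcal H$ the solution of (9) satisfies $\|f(\tau)\|\to0$. Suppose also that $f_0(E)/E^p\to c_0\neq0$ as $E\to\infty$, for some $p\ge0$. Then, at large $\tau$, $\phi_{\alpha\beta}$ has the sign of $c_0$ and*

$$|\phi_{\alpha\beta}(\tau)|\asymp\tau^{\frac6{25}(p+\alpha+\beta/2)}Z(\tau),\qquad\|f(\tau)\|^2\asymp\tau^{\frac{12}{25}p}Z(2\tau).\tag{12}$$

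*The function $Z$ does not depend on $f_0$, $\alpha$ or $\beta$, and $\ln Z(\tau)\sim-\kappa\tau^{2/5}$ with $\kappa$ as in (1).*

A depleted tail corresponds to $p=0$ and $c_0<0$. Any polynomially bounded $f_0\in\mathcal H$ is the difference of two perturbations of the stated type, so (1) holds for it as an upper bound.

## 3. Resonant couplings

### 3.1 Coupling to distant orbits

We first show that no localized field can decouple from the halo.

**(A)** *Let $a\ne0$ be even or odd, equal to a complex function plus a multiple of $\delta(y)$, with $\int e^{|y|/4}|a|<\infty$. Fix $\omega>0$ and define $E_k$ by $k\Omega(E_k)=\omega$. Then $(e_{k,E_k},a)\neq0$ for all large odd $k$ if $a$ is even, and for all large even $k$ if $a$ is odd.*

For $\mathrm{Re}\,z>0$ consider the analytic function

$$\Psi(z)=\int a(y)\,e^{\omega S(y,z)}dy,\qquad S(y,z)=\int_0^y\frac{dx}{\sqrt{z^2+2\psi(x)}}.$$

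Since $|z^2+2\psi|\ge\big||z|^2-2\psi\big|$, we have $|S|\le C\sqrt{1+|y|}$ for $z$ bounded away from zero. Thus $\Psi$ extends continuously to the imaginary axis, $z\neq0$. At $z=i\sqrt{2E}$ we have $S=-is_E$ for $|y|<r(E)$. For $k$ of the stated parity, $\Psi(i\sqrt{2E_k})$ therefore equals $(e_{k,E_k},a)$ up to a phase and an error $O(e^{-cE_k})$.

At fixed $y$, $e^{\omega S}$ is analytic in $1/z$ for $|z|\ge2\sqrt{1+|y|}$. By Cauchy's estimates, its Taylor remainder of order $n$ is at most

$$Ce^{C\sqrt{1+|y|}}\big(4\sqrt{1+|y|}/|z|\big)^n .$$

This holds for all $|z|\ge1$ with $\mathrm{Re}\,z\ge0$: for $|z|<4\sqrt{1+|y|}$ one bounds the terms separately. So $\Psi$ has an asymptotic series in $1/z$, with remainders at most $C(C\sqrt n/|z|)^n$. If any coefficient is non-zero, (A) follows.

Suppose that all coefficients vanish. Optimizing over $n$ gives $|\Psi|\le Ce^{-c|z|^2}$. The maximum principle applied to $e^{bz}\Psi$ on $\mathrm{Re}\,z\ge1$, with $b\to+\infty$, then gives $\Psi\equiv0$. We show that this forces $a=0$.

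For $y>r(E)$ put $\eta=\psi(y)$. Then $S(y,\pm i\sqrt{2E})=\mp iT/4+\sigma$, where

$$\sigma=\lambda(\eta,E)\sqrt{2(\eta-E)},\qquad\lambda=\int_0^1\big(1-e^{-2E-2(\eta-E)\xi^2}\big)^{-1/2}d\xi .$$

Take the difference of the two boundary values of $\Psi$ if $a$ is even, and their sum if $a$ is odd. The region $|y|<r$ drops out, and a factor $\sin(\omega T/4)$ or $\cos(\omega T/4)$ can be divided out. With $a\,dy=b(\eta)\,d\eta$ we find

$$\int_E^\infty b(\eta)\sinh(\omega\sigma)\,d\eta=0\qquad\text{for all }E>0 .$$

Write this identity at $E'$, multiply it by $\cos\big(\omega\sqrt{2(E'-E)}\big)/\sqrt{2(E'-E)}$, and integrate over $E'>E$. The result is $\int_E^\infty H(\eta,E)\,b(\eta)\,d\eta=0$, where

$$H=\int_0^{\pi/2}\cos(\omega R\sin\vartheta)\,\sinh(\omega R\lambda\cos\vartheta)\,R\cos\vartheta\,d\vartheta,\qquad R^2=2(\eta-E),$$

and $\lambda$ is evaluated at $(\eta,E+(\eta-E)\sin^2\vartheta)$.

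The kernel $H$ is smooth, being even in $R$, and it vanishes at $\eta=E$. If $\lambda$ is replaced by $1$, expanding $\mathrm{Re}\sinh(\omega Re^{i\vartheta})$ gives exactly $H=\pi\omega(\eta-E)/2$. On $E\ge E_0>0$, $\lambda-1$ and its derivatives are $O(e^{-2E})$, so $|\partial_E^2H|\le Ce^{-2E}e^{(\eta-E)/8}$. Differentiating twice in $E$, we obtain almost everywhere

$$\frac{\pi\omega}2\,\lambda(E,E)\,|b(E)|\le Ce^{-2E}\int_E^\infty e^{(\eta-E)/8}|b(\eta)|\,d\eta .$$

Gronwall's inequality, integrated from infinity, gives $b=0$. Thus $a$ is a multiple of $\delta(y)$, and $\Psi\equiv0$ gives $a=0$. This contradiction proves (A).

### 3.2 Collective response

**(B)** *The operator $1-M(\omega)$ is invertible on $L^2(dy)$ for every $\omega>0$. The kernel of $\Gamma$ is symmetric, is continuous in $(\omega,y,y')$ for $Y\equiv\max(|y|,|y'|)>0$, and obeys*

$$|\Gamma(\omega;y,y')|\le C\max(\omega^{-7/8},\omega^{-2})\,Y^{-1/4}e^{-(|y|+|y'|)/2}.\tag{13}$$

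The sum over $k$ in (5) is the Dirichlet Green function on a half period $P=T/2$. For $y\ge y'$,

$$M(\omega;y,y')=\frac8\omega\int_{\psi(Y)}^\infty dE\,F\,\frac{\sin[\omega(P/2-s_E(y))]\,\sin[\omega(P/2+s_E(y'))]}{\sin\omega P}\equiv\frac1\omega\int\frac{g(P)\,dP}{\sin\omega P}.$$

The numerator vanishes at the lower limit, and we extend $g$ by zero.

Take $\mathrm{Re}\,\omega\ge\omega_0>0$ and $0<\mathrm{Im}\,\omega\le1$. Divide the $P$ axis into cells of length $\pi/\mathrm{Re}\,\omega$, centred at $P_n=n\pi/\mathrm{Re}\,\omega$. Let $m_n$ be the largest value of $e^{-3E/2}$ on the support of $g$ in cell $n$. By (4), in this cell

$$|g|\le Cm_n,\qquad|g(P)-g(P_n)|\le Cm_n\big[|\omega|(1+1/Y)\big]^{1/4}|P-P_n|^{1/8}.$$

Also $|\sin\omega P|\ge c|\omega||P-P_n|$. The integral of $1/\sin\omega P$ over the cell is $O(1/|\omega|)$, because $|\tan(\omega P/2)|=1$ at both ends. Subtracting $g(P_n)$ in each cell and summing gives

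$$|M(\omega;y,y')|\le C|\omega|^{-7/8}\,Y^{-1/4}e^{-Y}.\tag{14}$$

The same decomposition shows, by dominated convergence, that the kernel is continuous up to real $\omega$ for $Y>0$. So $M(\omega)$ is a continuous family of Hilbert–Schmidt operators which tends to zero at high frequency.

For real $\omega$, (5) gives

$$\mathrm{Im}\,M=\frac{16\pi}{\omega^2}\sum_{k>\omega}\frac{F(E_k)}{T'(E_k)}\,e_{k,E_k}\otimes e_{k,E_k}.\tag{15}$$

If $a=Ma$, then $\mathrm{Im}(a^*,Ma)=0$, so all the $(e_{k,E_k},a)$ vanish. By (14), $a$ decays exponentially, and (A) applied to its even and odd parts gives $a=0$. The Fredholm alternative now gives invertibility. In particular, the isothermal slab has no undamped mode of non-zero frequency.

For $\omega\to0$, split the integral over $P$ with a smooth cutoff between $\omega P=1$ and $\omega P=2$. The outer part is $O(e^{-c/\omega^2}Y^{-1/4}e^{-Y})$, by the same subtraction. The inner part has no pole and can be expanded in $\omega^2$. Thus $|M|\le CY^{-1/4}e^{-Y}$, and in norm

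$$M=M_0+\omega^2M_1+O(\omega^4),$$

with $(a,M_1a)>0$ for $a\neq0$ by (5). The isolated eigenvalue $1$ of $M_0$ moves by an amount $\asymp\omega^2$, so the norm of $(1-M)^{-1}$ is $O(\omega^{-2})$. The identity $\Gamma=M+M(1-M)^{-1}M$ completes the proof of (B).

We will also use two exact identities:

$$\big(1,(1+\Gamma(\omega))e_{k,E_k}\big)=0,\qquad\int_0^\infty\omega\,\mathrm{Im}\,(y,\Gamma(\omega)y)\,d\omega=\frac{\pi^3}{12}.\tag{16}$$

To prove them, write (5) as $M=B(A_0-\omega^2)^{-1}B^*$. Here $A_0$ is multiplication by $k^2\Omega^2$, and $(B^*a)_k=(16F\Omega/\pi)^{1/2}(e_{k,E},a)$. Completeness of the sines gives $BB^*=\mathrm{sech}^2y$, so $B^*$ extends to functions of polynomial growth. By the resolvent identity,

$$\Gamma=B(A-\omega^2)^{-1}B^*,\qquad A=A_0-B^*B.$$

The harmonics of $\ddot x=-\psi'$ give $B^*\mathrm{sech}^2y=A_0B^*1$, that is, $AB^*1=0$. Hence $(1+\Gamma)1=1-\omega^{-2}\mathrm{sech}^2y$. By the same relation this is orthogonal to $e_{k,E_k}$, which is the first identity.

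The vector $B^*y$ has only even harmonics. On these $A\ge\frac23A_0$, because $M_0\le1/3$ on odd fields. Its spectral measure is therefore carried by $\omega^2>0$. There, by (B), it has the continuous density $\pi^{-1}\mathrm{Im}(y,\Gamma y)$. Its total mass is $\int y^2\mathrm{sech}^2y\,dy=\pi^2/6$, which gives the second identity.

### 3.3 Size of the couplings

With $V=\sqrt E$, we have the upper bounds

$$|c_{kj}|^2\le C\tilde E(1+\tilde E)^C\times\begin{cases}1&\text{always},\\ \omega^{-7/4}\min(1,\omega/V)^2&\text{if }\tilde E\le E-1.\end{cases}\tag{17}$$

Since $\omega\ge\Omega(\tilde E)$, negative powers of a small $\omega$ can be absorbed in $(1+\tilde E)^C$. The first bound then follows from (13) and $\int|e_{j,\tilde E}|\le2r(\tilde E)$.

For the second, (16) allows us to replace $e_{k,E}$ by $b=e_{k,E}-e_{k,E}(0)$. Convexity of $s_E$ on $(0,r)$ gives $|s_E(y)|\le C|y|/V$, while $\omega|y|/V\ge c$ for $|y|>r$. Therefore

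$$|b(y)|\le C(1+|y|)\min(1,\omega/V),\tag{18}$$

and (13) bounds the term containing $\Gamma$ as required.

The remaining term is an integral along the inner orbit, $(b,e_j)=\int_0^{\tilde T/2}b\,\tilde v\sin\omega t\,dt$. Here $\tilde v$ and $v$ denote the speeds of the two orbits at the same point. Both $\tilde v$ and its time derivative are $O(\tilde E^{1/2})$, and $\tilde v$ vanishes at both ends.

- For $\omega\le V$, we integrate $\sin\omega t$ by parts and use $|b'|\le\omega/v$ and $v^2\ge2E/(1+\tilde E)$. This gives a factor $1/V$.
- For $\omega>V$, the integrand is $\tilde v$ times a sum of exponentials whose phases have derivatives $\pm\omega$ or $\pm\omega(1\pm\tilde v/v)$. Since $1-\tilde v/v\ge c/(1+\tilde E)$, one integration by parts gives a factor $1/\omega$.

This proves (17).

We also need a lower bound. *There is an $\ell_0$ such that, on every compact interval of $\ell\ge\ell_0$,*

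$$|c_{k,k+2}|\ge c\qquad\text{for all sufficiently large }k.\tag{19}$$

As $k\to\infty$ the term containing $\Gamma$ vanishes by (13), and $\omega(\tilde E-E)\to4\pi/T'$. In the product $e_{k,E}\,e_{k+2,\tilde E}$, the term with the sum of the phases averages to zero. Hence, locally uniformly in $E>0$,

$$c_{k,k+2}\to c_\infty(E)=-\int_0^r\cos\Big(\frac{4\pi}{T'}\int_0^y\frac{dx}{[2(E-\psi)]^{3/2}}\Big)dy .$$

Put $y=E[1-(1+z)^{-2}]$ and let $E\to\infty$. Using (3) and then integrating by parts twice,

$$\frac{c_\infty(E)}E\to-2\int_0^\infty\frac{\cos\pi z}{(1+z)^3}\,dz=-\frac{24}{\pi^2}\int_0^\infty\frac{1-\cos\pi z}{(1+z)^5}\,dz<0 .$$

This proves (19).

## 4. Results

### 4.1 Diffusion at high energy

At fixed $k$ the periods of the partners are spaced by $2\pi/\omega$, so $\sum_j(1+\tilde E)^Ce^{-c\tilde E}\le C\omega$. By (17), $D$ is therefore continuous and bounded. It is positive for $E>0$, by (A) applied to $a=(1+\Gamma)e_{1,E}$.

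At large $E$, (17) shows that partners with $\tilde E>E-1$ contribute $O(e^{-E})$ to $D$. The others contribute at most $CV^{-4}\min(1,\omega^{-7/4})$ for each $k$. To find $D$ at order $V^{-3}$ we may thus pass to the limit on compact sets of frequencies. From (9), (15) and (16),

$$\sum_jD_{kj}=\frac{16}{T^2\omega}\,\mathrm{Im}\,(b,\Gamma b).$$

As $E\to\infty$, $\sqrt{2E}\,b(y)$ tends to $\pm\omega y$ for even $k$ and to $0$ for odd $k$, with domination given by (18). The sum over even $k$ is a Riemann sum with step $2\Omega$, and (16) yields

$$D(E)\sim\frac{16}{2E\,T^2}\,\frac1{2\Omega}\,\frac{\pi^3}{12}\sim\frac{\pi^2}{12\,(2E)^{3/2}}.\tag{20}$$

Only the even harmonics survive: a fast sheet exchanges energy with the fluctuating moment of inertia of the core.

### 4.2 Absence of kinetic blocking

The form (10) controls only differences of $u$ between orbits whose periods have a rational ratio. We now show that this is enough to control $h$. Take $h$ smooth with bounded derivative, write $\mathcal E=\mathcal E(h)$, and regard $u$ as a function of $\ell$.

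By (19) with $k=2n$, on any compact interval of $[\ell_0,\infty)$,

$$\big\|u\big(\cdot+\ln(1+1/n)\big)-u\big\|_{L^2(d\ell)}\le Cn^{3/2}\sqrt{\mathcal E}\tag{21}$$

for large $n$. This extends to all $n\ge1$, since $1+1/n$ is the product of the factors $1+1/m$ with $n_0n\le m<n_0(n+1)$, for any $n_0$.

Let $U$ be the function of period $\ln2$ which equals $u$ on $[\ell_0,\ell_0+\ln2)$. By (21) with $n=1$, the $L^2$ norm of $u-U$ is $O(\sqrt{\mathcal E})$ on compact intervals of $[\ell_0,\infty)$.

Let $d(a)$ be the $L^2$ norm of $U(\cdot+a)-U$ over a period. It is even and subadditive, and $d(\ln2)=0$. So (21) gives $d(\ln n)\le d(\ln\lfloor n/2\rfloor)+Cn^{3/2}\sqrt{\mathcal E}$. Iterating,

$$d\big(\ln(j/k)\big)\le C(j+k)^{3/2}\sqrt{\mathcal E}.\tag{22}$$

Let $U_\xi$, with $\xi\in(2\pi/\ln2)\mathbb Z$, be the Fourier coefficients of $U$. The fourth finite difference $a_n$ of $\ln n$ has modulus $\sim6n^{-4}$, and $d(a_n)\le Cn^{3/2}\sqrt{\mathcal E}$. For large $X$ choose $n\asymp X^{1/4}$ with $X|a_n|\in[\frac12,1]$. Parseval's identity gives

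$$\sum_{X\le|\xi|<2X}|U_\xi|^2\le CX^{3/4}\,\mathcal E.$$

The finitely many remaining $\xi\neq0$ are controlled by $d(\ln3)$, because $\ln3/\ln2$ is irrational. Applying Cauchy–Schwarz on dyadic blocks,

$$\sum_{\xi\ne0}|U_\xi|/|\xi|\le C\sqrt{\mathcal E}.\tag{23}$$

Next we compare $u$ with $U$ at all energies, and show that

$$\int_0^\infty Ee^{-5E/2}\,(u-U)^2\,dE\le C\mathcal E.\tag{24}$$

For any partner $\tilde\ell=\ell+\ln(j/k)$,

$$u(\ell)-U(\ell)=[u(\ell)-u(\tilde\ell)]+[u(\tilde\ell)-U(\tilde\ell)]+[U(\tilde\ell)-U(\ell)].\tag{25}$$

Given $E_0>0$, apply (A) to $(1+\Gamma)e_{1,E_0}$. This provides a $j$ with $c_{1j}(E_0)\ne0$ and $\tilde\ell>\ell_0$. For $E_0=0$, apply (A) to $(1+\Gamma(1))\delta$ instead, and note that $e_{1,E}\ge0$ concentrates at the origin with integral $\asymp\sqrt E$. In both cases continuity gives $|c_{1j}|^2\ge cE$ near $E_0$. All three terms of (25) are then controlled in $L^2(E\,dE)$. A finite covering proves (24) on any bounded range of energies.

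For large $E$, (15) and (16) show that there are a $j$ and a compact interval of frequencies in $(0,j)$ on which $(y,(1+\Gamma)e_j)\ne0$. When $k$ is large and even and $k\Omega$ lies in this interval, $D_{kj}\ge cE^{-2}$ and $\tilde E$ stays in a compact subset of $(0,\infty)$. These ranges of $E$ cover all large energies. On each of them the first term of (25) is controlled by the term $(k,j)$ of (10). The other two are $O(k^{3/2}\sqrt{\mathcal E})$ in $L^2(d\ell)$. Since $E\asymp k^2$, the sum over $k$ converges and (24) follows.

### 4.3 Reduction to a single diffusing sheet

Define

$$\nu=\tfrac12D\mu,\qquad q=\frac1D\sum D_{kj}\big(u(E)-u(\tilde E)\big),\qquad w=(1+E)^{17/8}+|\ln E|^{1/2}.$$

Cauchy–Schwarz gives $\int\nu q^2dE\le2\mathcal E$. We claim that, with the affine function $l_h=h(1)+U_0(E-1)$,

$$\Big|h(E)-l_h(E)-\mathbf 1_{E>1}\int_1^Eq\,dE'\Big|\le Cw(E)\sqrt{\mathcal E}.\tag{26}$$

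What will matter is that $17/8<5/2$.

By (23), (3) and an integration by parts in $\ell$, we have $|\int_1^E(U-U_0)\,dE'|\le C(1+E)\sqrt{\mathcal E}$. For $E<1$, (26) then follows from (24) and Cauchy–Schwarz. For $E>1$ it suffices, since $dE/d\ell\asymp E$, to prove on each block $V^2\le E\le2V^2$, $V\geq1$, that

$$\sum_{k,j}\int\frac{D_{kj}}D\,|u(\tilde\ell)-U(\ell)|\,d\ell\le CV^{9/4}\sqrt{\mathcal E}.\tag{27}$$

On the block $\omega\asymp k/V$, and by (20)

$$D_{kj}/D\le CV\omega^{-3}|c_{kj}|^2\,(1+\tilde E)^{1/2}e^{-2\tilde E}.$$

By (22) and (24),

$$\int\tilde E^{1/2}e^{-5\tilde E/4}\,|u(\tilde\ell)-U(\ell)|\,d\ell\le C(j+k)^{3/2}\sqrt{\mathcal E}.$$

After absorbing the powers of $1+\tilde E$ in (17), two factors $e^{-\tilde E/4}$ are left. We bound one of them by $Ce^{-c(jV/k)^2}$. Its sum over $j$ against $(j+k)^{3/2}$ is at most $C\omega k^{3/2}$, and has an extra factor $e^{-c/\omega^2}$ when $k<V$. We now separate three groups of terms, omitting the common factor $\sqrt{\mathcal E}$.

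*Partners with $\tilde E\le E-1$.* The terms with $k<V$ give $O(V^{3/2})$. By (17) the others give at most

$$CV^{7/2}\int_1^\infty\omega^{-9/4}\min(1,\omega/V)^2\,d\omega\le CV^{9/4}.$$

*Partners with $\tilde E>E-1$ and $k\le k_*=e^{V^2/4}$.* Using the second factor $e^{-\tilde E/4}$, these give at most $CV^3k_*^{1/2}e^{-V^2/4}\le C$.

*Partners with $\tilde E>E-1$ and $k>k_*$.* Their total weight $W=\sum D_{kj}/D$ is at most $CV^Ce^{-2E}/k_*$, so $W\le C\nu$. We write

$$u(\tilde\ell)-U(\ell)=[u(\tilde\ell)-u(\ell)]+[u(\ell)-U(\ell)].$$

The first part is bounded by Cauchy–Schwarz and (10), using $W\le C\nu$. The second is bounded by (24).

This proves (27), and hence (26). Restricting (26) to $E<1$ shows that the coefficients of $l_h$ are bounded by $C(\|h\|+\sqrt{\mathcal E})$. The estimate therefore extends by continuity to the whole form domain.

If $\mathcal E(h)=0$, then $q=0$ and $h$ is affine. For $f\in\mathcal H$ this gives $\langle f,(1-K)f\rangle=\langle f,h\rangle=0$. Thus $\mathcal L$ has no kernel, and the spectral theorem gives the first assertion of the theorem.

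Now let $L=-\mu^{-1}\partial_E\,\nu\,\partial_E$ on $E>1$, with absorption at $E=1$. It describes one sheet diffusing in the thermal background. Its Green operator is

$$Gg(E)=\int_1^E\frac{dE'}{\nu(E')}\int_{E'}^\infty g\,\mu\,dE''.$$

No condition is needed at infinity, since $\int_1^E\nu^{-1}$ has infinite norm. We extend $G$ and $P_\tau=e^{-\tau L}$ by zero to $E<1$.

Equation (9) says that $\nu q=-\int_E^\infty\dot f\mu\,dE'$. By (26), therefore,

$$\varrho\equiv f+G\dot f=Kf+l_h+O(w\sqrt{\mathcal E}).\tag{28}$$

The right side is small at late times. More precisely, let

$$\epsilon(\tau)=\sup_E|\varrho/w|+\|Kf\|+\mathbf 1_{\tau\ge1}\|\dot f\|.$$

For every $\eta>0$ there are $\lambda,C_\eta>0$ such that

$$\epsilon(\tau)\le\eta\,\|f(\tau)\|+C_\eta\,\tau^{-1/2}e^{-\lambda\tau}.\tag{29}$$

To see this, split $f$ with the spectral projector of $\mathcal L$ on $[0,2\lambda]$. The upper part gives the second term. On the lower part, $\sqrt{\mathcal E}$ and $\|\dot f\|$ are $O(\sqrt\lambda\,\|f\|)$, and the maps $f\mapsto Kf$ and $f\mapsto l_h$ are compact for the norm $\sup|\cdot/w|$. Since $\mathcal L$ has no kernel, the projector tends strongly to zero as $\lambda\to0$. Its composition with these compact maps therefore tends to zero in norm.

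### 4.4 Return time from the halo

Let $\zeta$ be the absorption time of the diffusion generated by $-L$, and define

$$Z(\tau)=\langle1,P_\tau1\rangle=\int_1^\infty\mathrm{Prob}_E(\zeta>\tau)\,\mu\,dE.$$

We introduce the coordinate $X=\frac12\ln(1+\int_1^E\nu^{-1})$. By (20), $dX/dE\to1$, and

$$-L=\hat D\,\big(\tfrac12\partial_X^2-\partial_X\big),\qquad\hat D=D\,(dX/dE)^2\sim D_*X^{-3/2},\qquad D_*=\frac{\pi^2}{24\sqrt2}.$$

Thus $\zeta=\int_0^{\sigma_0}d\sigma/\hat D(X_\sigma)$, where $X_\sigma$ is a Brownian motion with drift $-1$ and $\sigma_0$ is its first zero. The initial point has density $e^{-2X+o(X)}$.

Put $R=(D_*\tau)^{2/5}$ and $\xi(s)=X_{Rs}/R$. By the exponential Chebyshev inequality, the event $\sigma_0>s_*R$ has weight at most $Ce^{-s_*R/2}$. We may therefore work on a large fixed interval $0\le s\le s_*$. There Schilder's theorem [7] gives a large deviation principle for $\xi$, with speed $R$ and rate

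$$2\xi(0)+\frac12\int(\xi'+1)^2\,ds.$$

The condition $\zeta>\tau$ becomes $\int\xi^{3/2}ds>1+o(1)$, the integral stopping at the first zero.

Climbing to $\xi(0)$ with slope $1$ costs exactly $2\xi(0)$, and descending with slope $-1$ costs nothing. It is thus enough to minimize $\frac12\int(\xi'^2+1)$ over non-negative paths from $0$ to $0$ with $\int\xi^{3/2}\geq1$. If $m=\max\xi$, then

$$\tfrac12(\xi'^2+1)\ge|\xi'|\sqrt{1-(\xi/m)^{3/2}}+\tfrac12(\xi/m)^{3/2}.$$

The cost is therefore at least $2Im+\frac12m^{-3/2}$, where

$$I=\int_0^1\sqrt{1-z^{3/2}}\,dz=\tfrac23\,\mathrm B\big(\tfrac23,\tfrac32\big).$$

This bound is smallest at $m^{5/2}=3/(8I)$, where it equals $\frac{10}3Im$. It is attained by the path $\xi'^2=1-(\xi/m)^{3/2}$, for which $\int\xi^{3/2}=\frac83Im^{5/2}=1$. If this path is shifted slightly upwards, a whole neighbourhood of it satisfies the constraint, so the upper and lower bounds agree. We conclude that

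$$\ln Z(\tau)\sim-\frac{10}3\,I^{3/5}\Big(\frac{3D_*\tau}8\Big)^{2/5}=-\kappa\tau^{2/5}.\tag{30}$$

By the spectral theorem $\ln Z$ is convex, so (30) can be differentiated:

$$-Z'/Z\sim\tfrac25\kappa\,\tau^{-3/5}.\tag{31}$$

By (20), $G$ maps a positive function of order $E^p$ at infinity to one of order $E^{p+5/2}$. The moments of $\zeta$ starting from $E$ are

$$m_s(E)=s\int_0^\infty\sigma^{s-1}P_\sigma1\,d\sigma,$$

and equal $s!\,G^s1$ for integer $s$. Hence $1+m_s\asymp E^{5s/2}$ on $E\geq1$, first for integer $s$ and then, by Hölder's inequality, for all $s>0$. Inserting this representation of the powers of $E$, and using the positivity of $P_\tau$ together with (31), we obtain

$$\langle E^{p'},P_\tau E^p\rangle\asymp(1+\tau)^{6(p+p')/25}\,Z(\tau).\tag{32}$$

### 4.5 Temporal evolution of order parameters

Set $n_p(\tau)=(1+\tau)^{6p/25}Z(2\tau)^{1/2}$, so that $\|P_\tau E^p\|\asymp n_p(\tau)$. Equations (30) and (31) imply

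$$n_p(\tau-\tau^{3/5})\le Cn_p(\tau)\quad(\tau\geq1),\qquad n_p(\tau-s)\,n_p(s)\le Cn_p(\tau)\,e^{-cs^{2/5}}\quad(s\le\tau/2).\tag{33}$$

For the second inequality, note that by convexity $\ln[Z(2\tau-2s)/Z(2\tau)]\le-2sZ'(2s)/Z(2s)$. Asymptotically this is only $2/5$ of $-\ln Z(2s)$.

The operator $LP_s$ has norm at most $1/s$. Taking $s=\tau^{3/5}$, we find for $|g|\le w$ and $\tau\ge1$

$$\|LP_\tau g\|\le C\tau^{-3/5}n_{17/8}(\tau)\le C\tau^{-9/100}n_0(\tau).\tag{34}$$

By (28), the derivative of $P_{\tau+1-s}f(s)$ with respect to $s$ is $LP_{\tau+1-s}\varrho(s)$. Also $f-P_1f=(1-P_1)(\varrho-G\dot f)$, and $(1-P_1)G$ has norm at most one. Therefore, for $\tau\ge1$,

$$\|f(\tau)-P_{\tau+1}f_0\|\le C\epsilon(\tau)+C\int_0^\tau\frac{n_0(\tau-s)}{(1+\tau-s)^{9/100}}\,\epsilon(s)\,ds.\tag{35}$$

Suppose now that $f_0/E^p\to c_0$. Then $f_0-c_0E^p$ is the sum of a function bounded by an arbitrarily small multiple of $E^p$ and a function $g$ of bounded support. Since $Gg$ is bounded, (34) applies to $P_\tau g=LP_\tau Gg$. Thus, in norm,

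$$P_\tau f_0=c_0P_\tau E^p+o(n_p).$$

Insert (29) into (35) and use (33). The quantity $Q(\tau)=\sup_{s\le\tau}\|f(s)\|/n_p(s)$ obeys $Q\le C_\eta+C\eta\,Q$, with $C$ independent of $\eta$. Choosing $\eta$ small shows that $Q$ is bounded.

As $\eta$ in (29) is arbitrary, it follows that $\epsilon=o(n_p)$. Both factors in the integral of (35) are now $o(n_p)$. Splitting it at $s=\tau/2$, (33) shows that the integral is also $o(n_p)$. Hence

$$\|f(\tau)-c_0P_{\tau+1}E^p\|+\|Kf(\tau)\|=o\big(n_p(\tau)\big).\tag{36}$$

This proves the second relation in (12).

For the order parameters put $p'=\alpha+\beta/2>1$. Choose $g_0\in\mathcal H$ such that $\langle g_0,(1-K)f\rangle=\langle\Phi,f\rangle$ for all $f\in\mathcal H$. Then $g_0-\Phi-Kg_0$ is affine, so $g_0\sim c_\Phi E^{p'}$ by (11). Thus (36) also applies to $g(\tau)=e^{-\tau\mathcal L}g_0$. By self-adjointness,

$$\phi_{\alpha\beta}(2\tau)=\langle g(\tau),(1-K)f(\tau)\rangle=c_0c_\Phi\,\langle E^{p'},P_{2\tau+2}E^p\rangle+o(n_pn_{p'}).$$

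By (32) the scalar product on the right is $\asymp n_pn_{p'}$. This gives the sign of $\phi_{\alpha\beta}$ and the first relation in (12), and completes the proof.

## 5. Conclusions and discussion

### 5.1 Summary

Near equilibrium, the collision term of order $1/N$ is sufficient to thermalize the sheet model completely. The final stage is a stretched exponential in $t/N$ with exponent $2/5$. Within the class considered, neither the exponent nor the constant $\kappa$ depends on the perturbation or on the order parameter. These affect only the prefactor: for example, $\phi_{22}/\phi_{11}\asymp(t/N)^{9/25}$.

The mechanism is the weak coupling of the halo to the core. By (20), a sheet of energy $E$ needs a time of order $NE^{5/2}$ to return to the core, and such sheets have weight of order $e^{-2E}$.

The result concerns the linearized kinetic equation, so the limit $N\to\infty$ is taken before $t/N\to\infty$. We have not treated states far from equilibrium, or the dependence on the initial virial ratio found in [3]. Nor have we estimated when the asymptotic regime begins. The core relaxes with a very large numerical prefactor [5, 6], so this regime may lie well below the noise level of simulations.

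### 5.2 Comparison with previous literature

The exponent $0.56$ of [3] was fitted over the whole nonlinear decay at $N=100$, so it is not in conflict with (1). Our result answers the question raised there for the final stage of the kinetic evolution. The stretched exponential is an exact asymptotic law, and its exponent is universal but smaller than the fitted one. The remark in [3] that such a law can be viewed as a superposition of exponentials corresponds to the spectrum of $\mathcal L$ reaching down to zero.

The slow relaxation of energetic sheets was observed numerically in [8], where the data suggested a time scale growing exponentially with energy. Equation (20) shows that in the BL theory the growth is ultimately a power law. Roule et al. [5] computed $D$ numerically and described a "quasi kinetic blocking" of the flux. Sections 4.2 and 4.3 show that near equilibrium this blocking is never complete. That a decaying diffusion coefficient produces slow tails is known for Fokker–Planck models of other long-range systems [9].

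The rigorous convergence results we know of for the Balescu–Lenard equation [10] concern its plasma form, in which the collision term acts on velocities in two or more dimensions. The rational resonance structure treated in Sec. 4.2 does not arise there.

The factorization of the response used in Sec. 3.2 follows the approach of Mathur and of later work on plane-symmetric equilibria [11]. Embedded eigenvalues were excluded in [12] for certain weakly self-gravitating shells, whereas (A) requires no small parameter. Finally, stretched exponential tails for integrals of a diffusion over an excursion, and their description by a variational problem, are known in probability theory [13]. Section 4.4 applies that idea. The new steps are the diffusion law (20) and the proof that the full collective problem reduces to this single diffusion.
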